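\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Fox--Pach--Suk theorem\\ for graphs with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Pach, and Suk proved that an $n$-vertex graph of bounded VC-dimension always has a clique or an independent set with $e^{(\log n)^{1-o(1)}}$ vertices. We give a short, self-contained proof of their theorem, with an explicit $o(1)$ term. The ultra-strong regularity lemma, on which the original argument rests, is replaced by a greedy selection that needs only the Sauer--Shelah lemma and one union bound. Polynomial lower bounds are now known by more involved methods; our contribution is the simplicity of the proof.
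\end{abstract}

\section{Introduction}

Graphs that come from geometry tend to have far larger cliques or independent sets than Ramsey's theorem promises. For arbitrary graphs on $n$ vertices, the size that can be guaranteed is of order $\log n$, by the classical bounds of Erd\H os and Szekeres \cite{ES} and Erd\H os \cite{E}. For graphs defined by a fixed semi-algebraic relation, it is a power of $n$ \cite{APPRS}. The Erd\H os--Hajnal conjecture \cite{EH} predicts a power of $n$ whenever some fixed graph is forbidden as an induced subgraph. Between the geometric examples and the general conjecture lie the graphs of bounded Vapnik--Chervonenkis dimension, a parameter that has been a basic tool of computational geometry since the work of Haussler and Welzl \cite{HW}.

A set system $\mathcal{F}$ \emph{shatters} a set $T$ if each subset of $T$ has the form $F\cap T$ with $F\in\mathcal{F}$. Its \emph{VC-dimension} is the maximum size of a shattered set. The VC-dimension of a graph $G=(V,E)$ is that of the system $\{N(v):v\in V\}$ of its open neighborhoods. It does not increase when we pass to an induced subgraph.

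The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Fox, Pach, and Suk \cite{FPS}]\label{main}
For fixed $d\geq 1$, every graph with $n$ vertices and VC-dimension at most $d$ has a clique or an independent set with at least $e^{(\log n)^{1-o(1)}}$ vertices.
\end{theorem}

The proof in \cite{FPS} first derives a version of the ultra-strong regularity lemma \cite{AFN,LS} from Haussler's packing lemma \cite{H}. It then selects parts of the regularity partition by Tur\'an's theorem, removes their atypical vertices, and assembles a large induced cograph inside them.

Three later papers prove stronger results. Nguyen, Scott, and Seymour \cite{NSS} obtained a bound of the form $n^{c(d)}$, and Sun, Wang, and Zeng \cite{SWZ} improved the exponent. Both start from the same regularity lemma, and add iterative sparsification and an induction on the excluded bipartite pattern. Hanneke and Shaeiri \cite{HS} reached the optimal bound $n^{\Omega(1/d)}$. They adapt their method for concept classes, which uses a weighted form of shattering and repeatedly picks two pieces from many candidates, prunes them, and joins them. Our argument does not give a polynomial bound, but it shows that Theorem \ref{main} requires none of this machinery.

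\bigskip

\noindent\textbf{Pairwise homogeneous sets.} A pair of disjoint vertex sets is \emph{homogeneous} if either all or none of the possible edges between them are present. Our replacement for the regularity lemma says that if small sets of some kind can be found everywhere in the graph, then many of them are pairwise homogeneous.

\begin{theorem}\label{greedy}
Let $d,m\geq 1$ and $k\geq 2$ be integers, and let $G$ be an $n$-vertex graph of VC-dimension at most $d$, where $k^{7d}m\leq n\leq 2^k$. Let $\mathcal{A}$ be a family of nonempty vertex sets, each of size at most $k$, such that every set of $m$ vertices contains a member of $\mathcal{A}$. Then there are disjoint sets $A_1,\ldots,A_k\in\mathcal{A}$, any two of which form a homogeneous pair.
\end{theorem}

We apply this to a family of induced cographs. The use of cographs goes back to Erd\H os and Hajnal \cite{EH}. The plan of finding cographs one at a time and substituting them into another cograph is that of \cite{FPS}, the proof closest to ours. There the outer cograph is fixed first, and the inner ones must be made to fit it, which is what the regularity lemma is used for. We choose the inner cographs first and accept whatever pattern they form. As a result, no edge densities or exceptional pairs have to be tracked.

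The ingredients of the proof of Theorem \ref{greedy} are familiar. Combining a random sample with the Sauer--Shelah lemma is an idea found in Dudley \cite{D} and in the theory of $\varepsilon$-nets \cite{HW}. We also use the standard observation that a pair is homogeneous if no vertex on either side distinguishes two vertices on the other. The joining step of \cite{HS} relies on it too, and likewise favors pieces on which few points vary.

\medskip

\noindent\textbf{Organization.} Theorem \ref{greedy} is proved in Section \ref{sec:greedy}, and Theorem \ref{main} is deduced from it in Section \ref{sec:main}. We end with remarks on the error term and on tournaments. Logarithms are to the base $2$; the choice of base does not affect Theorem \ref{main}.

\section{Homogeneous pairs in graphs with bounded VC-dimension}\label{sec:greedy}

The VC-dimension enters only through the following weak form of the lemma of Sauer \cite{Sa}, Shelah and Perles \cite{Sh}, and Vapnik and Chervonenkis \cite{VC}. We include the usual proof for completeness.

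\begin{lemma}\label{sauer}
If a set system $\mathcal{F}$ on $z$ points shatters no set of size $d+1$, then $|\mathcal{F}|\leq (z+1)^d$.
\end{lemma}

\begin{proof}
We use induction on $z$. If $z=0$ or $d=0$, then $|\mathcal{F}|\leq 1$. Otherwise, fix a point $x$, and put
$$\mathcal{F}'=\{F\setminus\{x\}:F\in\mathcal{F}\},\qquad \mathcal{F}''=\{F\in\mathcal{F}:x\notin F,\ F\cup\{x\}\in\mathcal{F}\}.$$
If $\mathcal{F}'$ shatters $T$, then so does $\mathcal{F}$. If $\mathcal{F}''$ shatters $T$, then $\mathcal{F}$ shatters $T\cup\{x\}$. Hence $|\mathcal{F}|=|\mathcal{F}'|+|\mathcal{F}''|\leq z^d+z^{d-1}\leq (z+1)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{greedy}]
Say that a vertex $v$ \emph{splits} a set $A$ if $v\in N(a)$ for some, but not all, $a\in A$. Call $A\in\mathcal{A}$ \emph{good} if at most $n/(2k)$ vertices split it, and \emph{bad} otherwise.

Sample $2k^3$ vertices uniformly and independently. The probability that none of them splits a given bad set is at most $(1-\frac{1}{2k})^{2k^3}\leq e^{-k^2}$, while $|\mathcal{A}|\leq n^k\leq 2^{k^2}$. By the union bound, we can fix a set $S$ of at most $2k^3$ vertices such that every bad set is split by a vertex of $S$.

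We now choose good sets $A_1,\ldots,A_k$ in turn. Given $A_1,\ldots,A_{i-1}$, let $W$ be the set of vertices that neither belong to nor split any of them, and let $T=S\cup A_1\cup\cdots\cup A_{i-1}$. Since $n\geq k^7\geq 4k^2$, we have
$$|W|\geq n-k\left(k+\frac{n}{2k}\right)\geq \frac n4 \qquad\text{and}\qquad |T|+1\leq 2k^3+k^2\leq k^5.$$
By Lemma \ref{sauer}, there are at most $k^{5d}$ different sets of the form $N(v)\cap T$. Therefore, at least $n/(4k^{5d})\geq m$ vertices of $W$ have the same neighbors in $T$. Let $A_i$ be a member of $\mathcal{A}$ formed by some of these vertices. No vertex of $T$ splits $A_i$. As $S\subseteq T$, the set $A_i$ is good, and the process can continue.

Let $j<i$. Since $A_i\subseteq W$, the sets $A_i$ and $A_j$ are disjoint and no vertex of $A_i$ splits $A_j$. Since $A_j\subseteq T$, no vertex of $A_j$ splits $A_i$. Thus, the adjacency matrix between $A_i$ and $A_j$ has constant rows and constant columns, so all of its entries are equal.
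\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

A graph is a \emph{cograph} if it has just one vertex, or if its vertex set can be divided into two nonempty parts that induce cographs and form a homogeneous pair. We need three well-known facts, each proved by a short induction.

\begin{enumerate}
\item[(a)] \emph{A cograph with $k$ vertices has a clique or an independent set of size at least $\sqrt k$.} When the two parts are put together, one of the clique number and the independence number adds up, and the other is the larger of its two values. So their product is at least $k$.

\item[(b)] \emph{Suppose that $A_1,\ldots,A_t$ are pairwise homogeneous and induce cographs, and that some representatives $a_i\in A_i$ together induce a cograph. Then $A_1\cup\cdots\cup A_t$ induces a cograph.} For $t\geq 2$, the division of the representatives into two parts gives the required division of the union.

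\item[(c)] \emph{A graph with at least $2^k$ vertices has an induced cograph with $k+1$ vertices.} For $k\geq 1$, any vertex $v$ has at least $2^{k-1}$ neighbors or at least $2^{k-1}$ non-neighbors among the other vertices. Find a cograph with $k$ vertices there, and add $v$.
\end{enumerate}

Fix $d\geq 1$. As in \cite{FPS}, let $f(n)$ denote the minimum, over all $n$-vertex graphs of VC-dimension at most $d$, of the number of vertices in a largest induced cograph. Note that $2\leq f(n)\leq n$ for $n\geq 2$.

\begin{lemma}\label{recursion}
Let $n\geq 2$, $k=f(n)$, and $t=f(k)$. Then $\log n\cdot\log t\leq 14d\,(\log k)^2$.
\end{lemma}

\begin{proof}
Let $G$ be an $n$-vertex graph of VC-dimension at most $d$ whose largest induced cograph has $k$ vertices. By (c), we have $n<2^k$. We claim that, for each integer $j\geq 0$,
\begin{center}
every set $U$ of $k^{7dj}$ vertices of $G$ contains an induced cograph with at least $t^j$ vertices.
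\end{center}
This is clear for $j=0$. For $j\geq 1$, let $\mathcal{A}$ consist of the subsets of $U$ that induce cographs with at least $t^{j-1}$ vertices. All of them have size at most $k$. By induction on $j$, Theorem \ref{greedy} applies to $G[U]$ with $m=k^{7d(j-1)}$, and gives pairwise homogeneous sets $A_1,\ldots,A_k\in\mathcal{A}$. Take one vertex from each. Among these $k$ vertices, at least $f(k)=t$ induce a cograph. By (b), so does the union of the corresponding sets $A_i$, and the claim follows.

Let $j$ be the largest integer with $k^{7dj}\leq n$. The claim gives $t^j\leq k$, so that $t^{j+1}\leq k^2$. Hence
\[
\log n\cdot \log t\leq 7d\log k\cdot (j+1)\log t\leq 14d\,(\log k)^2. \qedhere
\]
\end{proof}

Starting from the trivial bound $f(n)\geq 2$, we now apply the lemma repeatedly to obtain the exponents $\frac12,\frac23,\frac34,\ldots$ in turn.

\begin{theorem}\label{cograph}
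For all integers $r\geq 1$ and $n\geq 2$, we have
$$\log f(n)\geq (14d)^{-(r-1)/2}(\log n)^{1-1/r}.$$
\end{theorem}

\begin{proof}
For $r=1$, this says that $f(n)\geq 2$. Assume that it holds for some $r$ and all $n\geq 2$. In the notation of Lemma \ref{recursion}, we then have $\log t\geq (14d)^{-(r-1)/2}(\log k)^{1-1/r}$, and the lemma yields
$$(\log k)^{(r+1)/r}\geq (14d)^{-(r+1)/2}\log n.$$
Raising both sides to the power $r/(r+1)$ gives the statement for $r+1$.
\end{proof}

By (a), every $n$-vertex graph of VC-dimension at most $d$ has a clique or an independent set of size at least $\sqrt{f(n)}$. By Theorem \ref{cograph}, this exceeds $e^{(\log n)^{1-2/r}}$ once $n$ is large in terms of $d$ and $r$. Since $r$ is arbitrary, Theorem \ref{main} follows. \qed

\section{Concluding remarks}

\noindent\textbf{The error term.} Theorem \ref{cograph} holds for all $r$ and $n$, so we may let $r$ depend on $n$. For $n\geq 3$, the choice $r=\big\lceil\sqrt{2\log\log n/\log(14d)}\,\big\rceil$ gives
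$$\log f(n)\geq (\log n)^{1-\eta},\qquad\text{where}\quad \eta=\sqrt{\frac{2\log(14d)}{\log\log n}}.$$
In particular, our proof of Theorem \ref{main} still works if $d$ grows with $n$, provided that $d=(\log n)^{o(1)}$.

\medskip

\noindent\textbf{Tournaments.} An analogue of Theorem \ref{main} for tournaments is sketched in \cite{FPS}, and was strengthened to a polynomial bound in \cite{NSS}. Our proof carries over to this setting. Read $N(v)$ as the out-neighborhood of $v$, call a pair homogeneous if all edges between its two sets have the same direction, and replace cographs by transitive tournaments. Facts (b) and (c) remain true, and (a) is no longer needed. It follows that an $n$-vertex tournament whose out-neighborhoods have bounded VC-dimension has a transitive subtournament with $e^{(\log n)^{1-o(1)}}$ vertices.

\begin{thebibliography}{99}

\bibitem{AFN} N. Alon, E. Fischer, and I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, \emph{SIAM J. Comput.} \textbf{37} (2007), 959--976.

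\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c, and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} \textbf{111} (2005), 310--326.

\bibitem{D} R. M. Dudley, Central limit theorems for empirical measures, \emph{Ann. Probab.} \textbf{6} (1978), 899--929.

\bibitem{E} P. Erd\H os, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

\bibitem{EH} P. Erd\H os and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} \textbf{25} (1989), 37--52.

\bibitem{ES} P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Erd\H os--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} \textbf{61} (2019), 809--829.

\bibitem{HS} S. Hanneke and A. Shaeiri, Shattering, stars, and thresholds, preprint (2026), arXiv:2612.37345.

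\bibitem{H} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 217--232.

\bibitem{HW} D. Haussler and E. Welzl, $\varepsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} \textbf{2} (1987), 127--151.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. \textbf{21}, Springer, 2010, 415--446.

\bibitem{NSS} T. Nguyen, A. Scott, and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, \emph{Adv. Math.} \textbf{482} (2025), 110601.

\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} \textbf{41} (1972), 247--261.

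\bibitem{SWZ} S. Sun, Y. Wang, and J. Zeng, A single-exponential Erd\H os--Hajnal bound for graphs of bounded VC-dimension, preprint (2026), arXiv:2607.09049.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} \textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
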